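\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\mathcal C}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A mean value proof of the growth and decay bounds\\ for colander sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gl\"ucksam's sharp bounds for the growth of subharmonic functions with a recurrent zero set, and for the harmonic measure of the outer boundary of a colander set. One mean value inequality, applied at one maximum point, gives the bounds. The same inequality is used to show that they are attained.
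\end{abstract}

\section{Introduction}

Let $d\ge2$. Fix a non-decreasing concave function $R:[0,\infty)\to(0,\infty)$ with $R(t)=o(t)$ at infinity, and a non-increasing function $\eps:[0,\infty)\to(0,1)$. Following Gl\"ucksam \cite{G}, we call a closed set $E\subset\R^d$ \emph{$(\eps,R)$-recurrent} if
\begin{equation}\label{eq:rec}
\capa\bigl(E\cap B(x,R(|x|))\bigr)>\eps(|x|)R(|x|)\qquad\text{for all }x\in\R^d .
\end{equation}
Here $\capa$ is the logarithmic ($d=2$) or Newtonian ($d\ge3$) capacity, normalized so that a ball of radius $r$ has capacity $r$. Removing such a set from the ball $B_\rho=B(0,\rho)$ leaves a \emph{colander set}. For a subharmonic function $u$ we put $M_u(\rho)=\max_{|x|\le\rho}u(x)$, and we call $Z_u=\{u\le0\}$ its \emph{zero set}. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ depending only on $d$, $\eps$ and $R$, and $A\sim B$ if $A\lesssim B\lesssim A$.

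How slowly can $M_u(\rho)$ grow when $Z_u$ is recurrent, and how slowly can the harmonic measure $\omega(0,\partial B_\rho;B_\rho\setminus E)$ decay? The first question comes from the work of Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS}. The second is a quantitative form of the problem of unavoidable obstacles, studied by Akeroyd \cite{Ak}, Ortega-Cerd\`a and Seip \cite{OS}, Carroll and Ortega-Cerd\`a \cite{CO}, and Gardiner and Ghergu \cite{GG}, among others. Exponential decay at a constant rate, governed by the capacitary width of the domain, was proved by Aikawa \cite{Ai}; see also \cite[Theorem 4.1]{ABM}. Both questions were answered in \cite{G}. The purpose of this note is to prove that answer more simply.

\subsection{Results}

Put
\[
k(t)=\begin{cases}\log t,&d=2,\\ -t^{2-d},&d\ge3,\end{cases}
\qquad K(t)=-k(\eps(t)),\qquad
\varphi(t)=\frac1{R(t)\sqrt{K(t)}},\qquad
\Phi(\rho)=\int_1^\rho\varphi(t)\,dt .
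\]

\begin{thm}\label{thm:function}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $\limsup_{t\to\infty}\frac1{t\varphi(t)}<\infty$. If $u$ is subharmonic in $\R^d$, $Z_u$ is $(\eps,R)$-recurrent, and $u(x_0)\ge1$ at some point $x_0$, then
\[
\liminf_{\rho\to\infty}\frac{\log M_u(\rho)}{\Phi(\rho)}>0 .
\]
\item Suppose that $1/\varphi$ is Lipschitz. Then some subharmonic function $u$ in $\R^d$ has an $(\eps,R)$-recurrent zero set and satisfies
\[
u(0)=1,\qquad \limsup_{\rho\to\infty}\frac{\log M_u(\rho)}{\Phi(\rho)}<\infty .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:measure}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $\limsup_{t\to\infty}\frac1{t\varphi(t)}<\infty$. There are $c,C>0$ such that, for all $(\eps,R)$-recurrent sets $E$ and all $\rho>1$,
\[
\omega(0,\partial B_\rho;B_\rho\setminus E)\le Ce^{-c\Phi(\rho)} .
\]
\item Suppose that $1/\varphi$ is Lipschitz. There are $c,C>0$ and an $(\eps,R)$-recurrent set $E$ such that, for all $\rho>1$,
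\[
\omega(0,\partial B_\rho;B_\rho\setminus E)\ge Ce^{-c\Phi(\rho)} .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
These are the two theorems of \cite{G}, with slightly weaker hypotheses. There, the upper limit in (A) is required to be less than $1$, and in (B) the function $1/\varphi$ is required to have a bounded derivative. In the present form the hypothesis of (B) implies that of (A). Our comparisons with \cite{G} refer to its arXiv version.
\end{rmk}

\subsection{An overview: methods and tools}

We prove the following two statements, in Sections \ref{sec:lower} and \ref{sec:function} respectively. Write $\jb x=\sqrt{1+|x|^2}$.

\begin{prop}\label{prop:A}
Under the hypothesis of (A) there are $c,C>0$, depending only on $d$, $\eps$ and $R$, with the following property. If $E$ is $(\eps,R)$-recurrent, $\rho>1$, and $u:B_\rho\to[0,1]$ is subharmonic and vanishes on $E\cap B_\rho$, then
\[
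u(x)\le Ce^{c\Phi(\jb x)-c\Phi(\rho)},\qquad x\in B_\rho .
\]
\end{prop}

\begin{prop}\label{prop:B}
Under the hypothesis of (B) there are $\delta>0$ and a continuous subharmonic function $u\ge0$ in $\R^d$ such that $Z_u$ is $(\eps,R)$-recurrent, $u(0)=1$, and
\[
u(x)\le\exp\Bigl(\frac1\delta\int_0^{|x|}\varphi(t)\,dt\Bigr),\qquad x\in\R^d .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:function} and \ref{thm:measure}]
Let $\Omega=B_\rho\setminus E$. By Perron's definition, $\omega(0,\partial B_\rho;\Omega)$ is the supremum of $w(0)$ over all subharmonic functions $w$ in $\Omega$ whose upper limits are at most $1$ on $\partial\Omega\cap\partial B_\rho$ and at most $0$ on the rest of $\partial\Omega$. (It is $0$ if $0\in E$.)

(A) For each such $w$, the function $w^+=\max(w,0)$, extended by zero to $E\cap B_\rho$, is subharmonic in $B_\rho$ and at most $1$. Proposition \ref{prop:A} at $x=0$ gives Theorem \ref{thm:measure}(A). For Theorem \ref{thm:function}(A), apply the proposition to $u^+/M_u(\rho)$ at $x=x_0$. We get $\log M_u(\rho)\ge c\Phi(\rho)-O(1)$, and $\Phi(\rho)\to\infty$ by the hypothesis.

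(B) Proposition \ref{prop:B} contains Theorem \ref{thm:function}(B). With $E=Z_u$, the function $w=u/M_u(\rho)$ is admissible in Perron's definition. Hence $\omega(0,\partial B_\rho;\Omega)\ge1/M_u(\rho)$, which gives Theorem \ref{thm:measure}(B).
\end{proof}

\subsubsection{The idea of the lower bound: Section \ref{sec:lower}}

The classical capacitary growth lemma (see \cite{L} and \cite[Section 4]{ABM}) bounds $u(x)$ by $1-c/K$ times the \emph{maximum} of $u$ on $\partial B(x,3R)$. Iterating it gives the rate $1/(RK)$, which is too small. By Harnack's inequality, however, the maximum can be replaced by the \emph{mean}. Linear terms cancel in a mean, so averaging an exponential of rate $\alpha$ multiplies it by only $1+O(\alpha^2R^2)$. Balancing $\alpha^2R^2$ against $1/K$ gives $\alpha\sim\varphi$. The proof makes this comparison once, at a maximum point. It replaces the decomposition into layers and the estimates for lattice sums of equilibrium potentials in \cite{G}.

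\subsubsection{The idea of the construction: Section \ref{sec:function}}

We keep the idea of \cite{G} of starting from a radial exponential and spending its Laplacian on making holes. Instead of gluing in Poisson integrals, we add copies of one explicit compactly supported potential, that of a point mass minus its average over a ball. This device is familiar from the singular weights of Berndtsson and Ortega-Cerd\`a \cite{BO}, and is close to the correctors of Cioranescu and Murat \cite{CM}. To check \eqref{eq:rec} we use the ``crushed ice'' effect \cite{RT}: many small, well spread holes have almost the capacity of the region they occupy. (A related fact is that capacitary width is insensitive to its threshold \cite{Ai,ABM}.) We derive the estimate we need from the same mean value inequality. It covers all values of $\eps$ in $(0,1)$, and no separate construction is needed near the origin.

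\section{The lower bound on growth}\label{sec:lower}

\subsection{Notation and preliminaries}

We abbreviate $R_x=R(|x|)$ and $K_x=K(|x|)$. Note that $\varphi$ is non-increasing and that
\begin{equation}\label{eq:basic}
R_x^2\,\varphi(|x|)^2=\frac1{K_x}\le\frac1{K(0)} .
\end{equation}
Let $S_ru(x)$ be the mean of $u$ over $\partial B(x,r)$. The potential $p_\mu(x)=\int k(|x-z|)\,d\mu(z)$ of a compactly supported probability measure $\mu$ is subharmonic in $\R^d$ and harmonic off the support of $\mu$. The capacity of a compact set $F$ is defined by $k(\capa(F))=\sup_\mu\int p_\mu\,d\mu$, where $\mu$ runs over the probability measures on $F$. For other Borel sets one takes the supremum over compact subsets.

Apart from the basic properties of subharmonic functions, we use two textbook facts \cite{HK}.
\begin{itemize}
\item \emph{Newton's formula:} $S_rp_\mu(x)=\int\max\{k(r),k(|x-z|)\}\,d\mu(z)$.
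\item \emph{Frostman's theorem:} a compact set $F$ of positive capacity carries a probability measure $\mu$, its equilibrium measure, such that $p_\mu\ge k(\capa(F))$ in $\R^d$, with equality on $F$ outside a polar set. By the sub-mean value inequality, equality then holds at every interior point of $F$.
\end{itemize}

\begin{lem}\label{lem:mean}
Let $0<\eta<1$, and let $u\ge0$ be subharmonic near $\overline{B(x,3r)}$. If $u$ vanishes on a compact set $F\subset B(x,r)$ with $\capa(F)\ge\eta r$, then
\[
u(x)\le\Bigl(1-\frac{\gamma}{1-k(\eta)}\Bigr)S_{3r}u(x),
\]
where $\gamma>0$ depends only on $d$.
\end{lem}

\begin{proof}
We may take $x=0$ and $r=1$. Let $h$ be the Poisson integral of $u$ in $B_3$. Then $u\le h$ and $h(0)=S_3u(0)$, and Harnack's inequality gives $h\ge c_dh(0)$ in $B_1$. Let $\mu$ be the equilibrium measure of $F$, and put
\[
q=\frac{k(2)-p_\mu}{1-k(\eta)} .
\]
Since $p_\mu\ge k(\eta)$ and $k(2)<1$, we have $q\le1$ everywhere. Since $F\subset B_1$, we have $q\le0$ on $\partial B_3$ and $p_\mu(0)\le k(1)$.

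The function $u-h+c_dh(0)q$ is therefore non-positive on $F$. In $B_3\setminus F$ it is subharmonic, and its upper limits on $\partial B_3$ and on $\partial F$ are non-positive (on $\partial F$ we use the upper semicontinuity of $u$). By the maximum principle it is non-positive throughout $B_3$. Evaluating it at $0$ proves the lemma with $\gamma=c_d(k(2)-k(1))$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:A}}

\subsubsection{The barrier}

Choose $N$ so that $1/t\le N\varphi(t)$ for all $t\ge1$, and let $v(x)=e^{c\Phi(\jb x)}$. The function $s\mapsto\Phi(\sqrt{1+s})$ is concave, being a primitive of the decreasing function $\varphi(\sqrt{1+s})/(2\sqrt{1+s})$. Thus, with $t=\jb x$,
\[
\Phi(\jb{x\pm y})\le\Phi(t)+\frac{\varphi(t)}{2t}\bigl(\pm2x\cdot y+|y|^2\bigr).
\]
Let $|y|=3R_x$. Using $|x|\le t$, the inequality $\cosh\tau\le e^{\tau^2/2}$, and \eqref{eq:basic}, we get
\begin{align*}
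\frac{v(x+y)+v(x-y)}{2v(x)}
&\le\cosh\bigl(c\varphi(t)|y|\bigr)\exp\Bigl(\frac{c\varphi(t)|y|^2}{2t}\Bigr)\\
&\le\exp\Bigl(\frac{c^2+cN}2\,\varphi(t)^2|y|^2\Bigr)
\le\exp\Bigl(\frac{9(c^2+cN)}{2K_x}\Bigr).
\end{align*}
Since $K_x\ge K(0)>0$, we can fix $c>0$ so small that the last exponent is less than $\gamma/(1+K_x)$ for all $x$. Averaging over $y$ and using $1-\tau\le e^{-\tau}$, we obtain
\begin{equation}\label{eq:barrier}
\Bigl(1-\frac\gamma{1+K_x}\Bigr)S_{3R_x}v(x)<v(x),\qquad x\in\R^d .
\end{equation}

\subsubsection{The comparison}

Fix $0<\rho'<\rho$. The upper semicontinuous function $u/v$ attains its maximum $m$ over $\overline{B_{\rho'}}$ at some point $z$. Suppose that $m>0$. If $|z|+3R_z\le\rho'$, then \eqref{eq:rec}, Lemma \ref{lem:mean} with $\eta=\eps(|z|)$, and \eqref{eq:barrier} give
\[
mv(z)=u(z)\le\Bigl(1-\frac\gamma{1+K_z}\Bigr)S_{3R_z}u(z)
\le m\Bigl(1-\frac\gamma{1+K_z}\Bigr)S_{3R_z}v(z)<mv(z),
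\]
which is absurd. Hence $\rho'-|z|<3R_z$, and so
\[
\Phi(\rho')-\Phi(\jb z)\le\int_{|z|}^{\rho'}\varphi(t)\,dt\le3R_z\varphi(|z|)\le\frac3{\sqrt{K(0)}} .
\]
As $u(z)\le1$, it follows that $m\le Ce^{-c\Phi(\rho')}$ with $C=e^{3c/\sqrt{K(0)}}$. This also holds if $m=0$. Thus $u\le Ce^{-c\Phi(\rho')}v$ in $B_{\rho'}$, and we let $\rho'\to\rho$. \qed

\section{An extremal function: the proof of Proposition \ref{prop:B}}\label{sec:function}

Let $L$ be a Lipschitz constant for $1/\varphi=R\sqrt K$. Then $R$ is Lipschitz as well, because $0\le\sqrt{K(0)}\,(R(t)-R(s))\le1/\varphi(t)-1/\varphi(s)$ for $s<t$. Moreover,
\begin{equation}\label{eq:slow}
R_y\sim R_x,\qquad\varphi(|y|)\sim\varphi(|x|),\qquad K_y\sim K_x\qquad\text{whenever }|y-x|\le R_x .
\end{equation}
The first relation is trivial for bounded $x$. For large $x$ it holds because $|x|/2\le|y|\le2|x|$ and, by concavity, $R(2t)\le2R(t)$. The numbers $1/\varphi(|x|)$ and $1/\varphi(|y|)$ differ by at most $LR_x\sim LR_y$, which by \eqref{eq:basic} is at most a constant times either of them. This gives the second relation, and the third follows from the first two.

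\subsection{The function}

The construction has a small parameter $\delta\in(0,1)$, which is fixed last. \emph{All constants below, including the implied ones, are independent of $\delta$.} Put $r_x=\delta R_x$. We assume from the start that $\delta L\le\frac12$ and that $x\mapsto r_x$ is $\frac12$-Lipschitz.

By continuity, one of the open balls $D_\lambda=B(\lambda,r_\lambda)$, $\lambda\in\R^d$, has the origin on its boundary. Extend it to a maximal disjoint family $\{D_\lambda\}_{\lambda\in\Lambda}$ of such balls. No ball of the family contains the origin. The family is locally finite, since $r_0\le r_\lambda\le r_0+|\lambda|/2$. By maximality, every ball $B(y,r_y)$ meets some $D_\lambda$ with $\lambda\in\Lambda$. Then $|y-\lambda|<2r_y+|y-\lambda|/2$, so $|y-\lambda|<4r_y$ and $r_\lambda<3r_y$. Thus
\begin{equation}\label{eq:net}
\text{every ball $B(y,7r_y)$ contains some $D_\lambda$, $\lambda\in\Lambda$.}
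\end{equation}

Let
\[
g(t)=k(t)-k(1)+\tfrac12k'(1)(1-t^2)\quad(0\le t\le1),\qquad g(t)=0\quad(t\ge1).
\]
Then $g(1)=g'(1)=0$, and $g$ is non-decreasing, so $g\le0$. Also $g\le k+d$ on $[0,1]$, and the Laplacian of $g(|x|)$ equals $-d\,k'(1)$ for $0<|x|<1$. With a constant $\beta>0$, define
\[
V(x)=\exp\Bigl(\frac1\delta\int_0^{|x|}\varphi(t)\,dt\Bigr),\qquad
U(x)=V(x)+\beta\sum_{\lambda\in\Lambda}\frac{V(\lambda)}{K_\lambda}\,g\Bigl(\frac{|x-\lambda|}{r_\lambda}\Bigr),\qquad
u=U^+ .
\]
The function $u$ is continuous and vanishes near each point of $\Lambda$. It satisfies $u(0)=1$ and $u\le V$. It remains to choose $\beta$ so that $u$ is subharmonic, and $\delta$ so that $Z_u$ is recurrent.

\subsection{Choosing $\beta$}

Away from $\Lambda\cup\{0\}$, the functions $V$ and $U$ have locally Lipschitz gradients, so their distributional Laplacians can be computed almost everywhere. Since $\varphi'\ge-L\varphi^2$,
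\[
\Delta V=\Bigl(\frac{\varphi^2}{\delta^2}+\frac{\varphi'}\delta+\frac{(d-1)\varphi}{\delta|x|}\Bigr)V\ge\frac{\varphi^2}{2\delta^2}\,V .
\]
On $D_\lambda$ we have $|\nabla\log V|=\varphi/\delta\sim1/(r_\lambda\sqrt{K_\lambda})\lesssim1/r_\lambda$ by \eqref{eq:slow}. Therefore
\[
V\sim V(\lambda)\qquad\text{and}\qquad\Delta V\gtrsim\frac{V(\lambda)}{K_\lambda r_\lambda^2}\qquad\text{on }D_\lambda .
\]
Passing from $V$ to $U$ lowers the Laplacian by $\beta d\,k'(1)V(\lambda)/(K_\lambda r_\lambda^2)$ on $D_\lambda\setminus\{\lambda\}$, and leaves it unchanged outside the balls. So we can fix $\beta>0$, independently of $\delta$, such that $\Delta U\ge0$ away from $\Lambda\cup\{0\}$. Isolated points are removable for continuous subharmonic functions, so $u$ is subharmonic in $\R^d$.

On $D_\lambda$, the bounds $V\lesssim V(\lambda)$ and $g\le k+d$ give
\[
U(x)\le V(\lambda)\Bigl(C+\frac\beta{K_\lambda}\,k\Bigl(\frac{|x-\lambda|}{r_\lambda}\Bigr)\Bigr).
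\]
Consequently, there are numbers $\eta_\lambda\in(0,1)$ such that
\begin{equation}\label{eq:holes}
\overline{B(\lambda,\eta_\lambda r_\lambda)}\subset\{U<0\}\subset\operatorname{int}Z_u
\qquad\text{and}\qquad-k(\eta_\lambda)\lesssim K_\lambda .
\end{equation}

\subsection{Choosing $\delta$}

\begin{lem}\label{lem:ice}
Let $0<a<b$, $s>0$ and $0<\eta<1$. Let $F$ be a compact set such that $B(y,s)\cap\operatorname{int}F$ contains a closed ball of radius $\eta s$ for every $y\in B_b$. Then
\[
k(a)-k(\capa(F))\le C_d\,\frac{s^2\,(1-k(\eta))}{b^d-a^d},
\]
where $C_d$ depends only on $d$.
\end{lem}

\begin{proof}
Let $\mu$ be the equilibrium measure of $F$. The function $w=p_\mu-k(\capa(F))$ is non-negative and subharmonic, and it vanishes on $\operatorname{int}F$. For $y\in B_b$, Lemma \ref{lem:mean}, the inequality $w\le S_{3s}w$, and Newton's formula give
\[
\frac{\gamma}{1-k(\eta)}\,w(y)\le S_{3s}w(y)-w(y)=\int\bigl(k(3s)-k(|y-z|)\bigr)^+\,d\mu(z).
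\]
Integrate over the shell $a<|y|<b$. By Fubini's theorem, the integral of the right-hand side is at most
\[
\int_{B_{3s}}\bigl(k(3s)-k(|y|)\bigr)\,dy=9s^2\int_{B_1}\bigl(k(1)-k(|y|)\bigr)\,dy .
\]
On the left, Newton's formula shows that $S_tw(0)\ge k(a)-k(\capa(F))$ for every $t>a$. So the integral of $w$ is at least $k(a)-k(\capa(F))$ times the volume of the shell, and the lemma follows.
\end{proof}

Fix $a$ and $b$ with $\eps(0)<a<b<1$. By \eqref{eq:slow} there is a constant $C_1$ such that, with $s=C_1\delta$, we have $7r_y\le sR_x$ whenever $|y-x|\le R_x$. Take $\delta$ so small that $b+s<1$. Given $x\in\R^d$, consider the compact set
\[
F=\{z:\ |z|\le b+s,\ \ x+R_xz\in Z_u\}.
\]
To prove \eqref{eq:rec} for $Z_u$ at $x$, it suffices to show that $\capa(F)>\eps(|x|)$.

Let $y\in B(x,bR_x)$. By \eqref{eq:net}, the ball $B(y,sR_x)$ contains some $D_\lambda$. Since $\lambda\in B(x,R_x)$, \eqref{eq:slow} gives $K_\lambda\sim K_x$ and $r_\lambda\ge\theta sR_x$ with a constant $\theta\in(0,1)$. The ball in \eqref{eq:holes} therefore has radius at least $\theta\eta_\lambda sR_x$. By the formula for $k$, we have $-k(\theta\eta_\lambda)\le C_2K_x$ for a constant $C_2$. Hence $F$ satisfies the hypothesis of Lemma \ref{lem:ice}, with $\eta$ defined by $-k(\eta)=C_2K_x$. Using $K_x\ge K(0)$, we conclude that
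\[
-k(\capa(F))\le-k(a)+C_3\delta^2K_x\le\Bigl(\frac{-k(a)}{K(0)}+C_3\delta^2\Bigr)K_x ,
\]
where $C_3$ depends on neither $x$ nor $\delta$. Since $\eps(0)<a<1$, we have $0<-k(a)<K(0)$. We can thus fix $\delta$ so small that the factor in parentheses is less than $1$. Then $-k(\capa(F))<K_x=-k(\eps(|x|))$, that is, $\capa(F)>\eps(|x|)$. So $Z_u$ is $(\eps,R)$-recurrent. \qed

\begin{thebibliography}{99}

\bibitem{Ai} H.~Aikawa, \emph{Intrinsic ultracontractivity via capacitary width}, Rev. Mat. Iberoam. \textbf{31} (2015), 1041--1106.

\bibitem{ABM} H.~Aikawa, M.~van den Berg and J.~Masamune, \emph{Intrinsic ultracontractivity for domains in negatively curved manifolds}, arXiv:2103.11560.

\bibitem{Ak} J.~R.~Akeroyd, \emph{Champagne subregions of the disk whose bubbles carry harmonic measure}, Math. Ann. \textbf{323} (2002), 267--279.

\bibitem{BO} B.~Berndtsson and J.~Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

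\bibitem{BGLS} L.~Buhovsky, A.~Gl\"ucksam, A.~Logunov and M.~Sodin, \emph{Translation-invariant probability measures on entire functions}, J. Anal. Math. \textbf{139} (2019), 307--339.

\bibitem{CO} T.~Carroll and J.~Ortega-Cerd\`a, \emph{Configurations of balls in Euclidean space that Brownian motion cannot avoid}, Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007), 223--234.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{GG} S.~J.~Gardiner and M.~Ghergu, \emph{Champagne subregions of the unit ball with unavoidable bubbles}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 321--329.

\bibitem{G} A.~Gl\"ucksam, \emph{Harmonic measure of the outer boundary of colander sets}, Studia Math. \textbf{263} (2022), 59--87; arXiv:1912.00247.

\bibitem{HK} W.~K.~Hayman and P.~B.~Kennedy, \emph{Subharmonic Functions, Vol.~I}, Academic Press, 1976.

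\bibitem{L} E.~M.~Landis, \emph{Second Order Equations of Elliptic and Parabolic Type}, American Mathematical Society, 1998.

\bibitem{OS} J.~Ortega-Cerd\`a and K.~Seip, \emph{Harmonic measure and uniform densities}, Indiana Univ. Math. J. \textbf{53} (2004), 905--923.

\bibitem{RT} J.~Rauch and M.~Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\end{thebibliography}
\end{document}
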